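\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\def\ov{\overline}

\title{On prime spectra and exponents of two-generated subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prime spectrum of a finite group is the set of primes dividing its order. We solve Problem~17.125 of the {\em Kourovka Notebook}: every finite group has two conjugate elements generating a subgroup with the same prime spectrum, and even with the same simple sections. We also construct a group of exponent $240$ with no two-generated subgroup of the same exponent, which answers a question of Detomi, Lucchini, and Roney-Dougal.
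\end{abstract}

\section{Introduction}

Throughout, a group means a finite group. We write $Sym_n$, $Alt_n$, and $\Z_n$ for the symmetric and alternating groups of degree $n$ and the cyclic group of order $n$, and put $x^y=y^{-1}xy$.

The {\em prime spectrum} $\pi(G)$ of a group $G$ is the set of prime divisors of its order. It has two natural refinements. One is the exponent $\exp G$. The other is the set $\Sigma(G)$ of isomorphism types of simple sections of $G$, where a section is a quotient of a subgroup. Abelian simple groups are included, so $p\in\pi(G)$ if and only if $\Z_p\in\Sigma(G)$.

How many elements are needed to generate a subgroup sharing such an invariant with $G$? Lucchini, Morigi, and Shumyatsky \cite{LMS} proved that two elements suffice for the prime spectrum and three suffice for the prime graph; they treated composition factors as well. For the exponent, they showed that boundedly many elements suffice, and that two do if $G$ is solvable. Detomi and Lucchini \cite{DL} lowered the general bound for the exponent to three.

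In 2010, Shumyatsky asked whether the two generators for the prime spectrum can be taken from one conjugacy class.

\begin{prob*}{\em\cite[Problem~17.125]{Kourovka}}
Does every group $G$ contain conjugate elements $a$ and $b$ such that $\pi(\langle a,b\rangle)=\pi(G)$?
\end{prob*}

The answer was known to be affirmative for solvable groups. Maslova and Revin \cite{MR} restated the problem in terms of {\em prime spectrum minimal} groups, that is, groups whose proper subgroups all have a smaller prime spectrum: one has to show that such a group is generated by two conjugate elements. They proved this for groups in which every maximal subgroup is a Hall subgroup, and studied a minimal counterexample. We solve the problem in a stronger form.

\begin{theorem}\label{t:main}
Every finite group $G$ has a subgroup $H$ and elements $a,g\in H$ such that $H=\langle a,a^g\rangle$ and $\Sigma(H)=\Sigma(G)$. In particular, $\pi(H)=\pi(G)$, and every prime spectrum minimal group is generated by two conjugate elements.
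\end{theorem}

\begin{rem}
No number of conjugate elements suffices for the prime graph, in which distinct primes $r$ and $s$ are adjacent if there is an element of order $rs$. Let $\Z_2\times\Z_2$ act on $\Z_3\times\Z_5\times\Z_7$ so that the three factors are centralized by three different involutions and each factor is inverted by the other two. No proper subgroup of the semidirect product has the same prime graph, and the product itself has a noncyclic abelian quotient.
\end{rem}

For the exponent, Detomi, Lucchini, and Roney-Dougal \cite[Introduction]{DLR} asked whether three generators can be replaced by two. Our second theorem shows that they cannot, so the bound of \cite{DL} is sharp. It also shows that the exponent analogue of Theorem~\ref{t:main} fails already for solvable groups.

\begin{theorem}\label{t:exp}
The following hold.
\begin{enumerate}[{\em(i)}]
\item There is a group of exponent $240$ in which no subgroup of exponent $240$ is generated by two elements.
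\item There is a solvable group of exponent $150$ in which no two conjugate elements generate a subgroup of exponent $150$.
\end{enumerate}
\end{theorem}

A related argument appears in the work of Yang, Gorshkov, Staroletov, and Vasil$'$ev \cite{YGSV} on recognition of direct powers of simple groups by element orders. They move along a chief series and collect one prime from each of several factors into a solvable subgroup \cite[Lemma~3.2]{YGSV}, and they exploit the independence of the coordinates of a direct power. We collect a whole simple group from each chief factor while keeping two generators conjugate. If the factor is a proper power of a nonabelian simple group, its coordinates leave enough freedom to do so; related coordinate changes, without the conjugacy condition, occur in \cite{LM}. If the factor is nonabelian and simple, a minimality argument reduces the question to a theorem of Burness, Guralnick, and Harper \cite{BGH}. Theorem~\ref{t:main} depends on the classification of finite simple groups through Lemmas~\ref{l:cosets}--\ref{l:spread}, while Theorem~\ref{t:exp} does not.

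Section~2 collects facts on simple sections and almost simple groups, and Section~3 deals with affine groups and element orders in their extensions. Theorems~\ref{t:main} and~\ref{t:exp} are proved in Sections~4 and~5, respectively.

\section{Preliminaries: sections and almost simple groups}

We identify a nonabelian simple group $S$ with $\Inn S$ when convenient. The first lemma is standard.

\begin{lem}\label{l:sections}
If $N$ is a normal subgroup of $G$, then $\Sigma(G)=\Sigma(N)\cup\Sigma(G/N)$.
\end{lem}
\begin{proof}
Let $X/Y$ be a simple section of $G$. Its normal subgroup $(X\cap N)Y/Y$ is either the whole of $X/Y$ or trivial. In the first case $X/Y\simeq(X\cap N)/(Y\cap N)$, and in the second $X/Y\simeq XN/YN$. The reverse inclusion is clear.
\end{proof}

\begin{lem}\label{l:cosets}
Let $S$ be a nonabelian simple group and $x,y\in\Aut S$. There exist $\alpha\in Sx$ and $\beta\in Sy$ such that $S\leq\langle\alpha,\beta\rangle$.
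\end{lem}
\begin{proof}
Write $d(X)$ for the least number of generators of a group $X$. By a theorem of Dalla Volta and Lucchini \cite{DVL}, $d(X)=\max\{2,d(X/S)\}$ whenever $S\leq X\leq\Aut S$. Hence $X=\langle x,y,S\rangle$ is two-generated. By Gasch\"utz's lemma \cite{Gas}, every generating pair of a quotient of a two-generated group lifts to a generating pair of that group. Apply this to the pair $Sx$, $Sy$ in $X/S$.
\end{proof}

\begin{lem}{\em\cite[Theorems~2.5.12, 7.1.1, and 7.1.2]{GLS}}\label{l:out}
If $S$ is a nonabelian simple group, then $\Out S$ is solvable, and each of its subgroups of order coprime to $|S|$ is cyclic.
\end{lem}

\begin{lem}{\em\cite[Theorem~3]{BGH}}\label{l:spread}
Let $S$ be a nonabelian simple group and $S\leq X\leq\Aut S$. Suppose that $X/S$ is cyclic and $X\not\simeq Sym_6$. Then $X$ has a conjugacy class $C$ such that for every $1\neq x\in X$ there is $y\in C$ with $X=\langle x,y\rangle$.
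\end{lem}

We need a version of the last lemma in which the cosets are prescribed.

\begin{lem}\label{l:conj}
Let $S$ and $X$ be as in Lemma~{\em\ref{l:spread}}, let $X=\langle a\rangle S$, and let $g\in X$. There exist $a_1\in aS$ and $g_1\in gS$ such that $X=\langle a_1,a_1^{g_1}\rangle$.
\end{lem}
\begin{proof}
Take $s\in C$. Since $X$ is not cyclic, $s\neq1$, and so $X=\langle s,s^h\rangle$ for some $h\in X$. As $X/S$ is abelian, it is generated by $sS$. A generator of a quotient of a finite cyclic group lifts to a generator of that group, so $\langle s\rangle=\langle a_1\rangle$ for some $a_1\in aS$. Then $X=\langle a_1,a_1^h\rangle$. Since $X=\langle a_1\rangle S$, there is an integer $i$ such that $g_1=a_1^ih$ lies in $gS$, and $a_1^{g_1}=a_1^h$.
\end{proof}

\section{Preliminaries: affine groups}

Let $P$ be an additive abelian group and $H\leq\Aut P$. We write the elements of $P\rtimes H$ as pairs $(y,h)$ with $(y,h)(y',h')=(y+hy',hh')$, and let $(y,h)$ act on $P$ as the map $t\mapsto ht+y$. The group $P$ is identified with the subgroup of translations $(y,1)$. Matrix groups act on the additive group of a matrix ring by left multiplication.

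The next lemma raises the orders of some translations and keeps the orders of others bounded. We shall apply it with polynomial functions $f_0$. The idea of prescribing a power map of a $p$-group by a polynomial appears, for a different purpose, in the work of Malestein and Putman \cite{MP}.

\begin{lem}\label{l:raise}
Let $n>1$ be a power of a prime $p$, let $nP=0$, and let $Y$ be an $H$-invariant subset of $P$. Suppose that every $p$-element of $\Gamma=P\rtimes H$ outside $P$ has order less than $n$. Suppose also that there is a function $f_0:P\to\F_p$ such that the sum
$$\sum_{s=0}^{n-1}f_0(t+sy)$$
vanishes for all $t\in P$ and $y\in Y$, but not for all $t,y\in P$. Then there is a group $G=A\rtimes\Gamma$, where $A$ is an elementary abelian $p$-group, such that
\begin{enumerate}[{\em(i)}]
\item the largest order of a $p$-element of $G$ is $pn;$
\item the image in $\Gamma$ of every element of order $pn$ lies in $P\setminus Y$.
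\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be the additive group of all functions $f:P\to\F_p$ such that $\sum_{s=0}^{n-1}f(t+sy)=0$ for all $t\in P$ and $y\in Y$. The group $\Gamma$ acts on functions by $(\gamma f)(t)=f(\gamma^{-1}t)$. If $\gamma$ has linear part $h$, then $\gamma^{-1}(t+sy)=\gamma^{-1}t+s\,h^{-1}y$. Since $Y$ is $H$-invariant, $A$ is $\Gamma$-invariant. Put $G=A\rtimes\Gamma$.

If $\gamma$ is the translation by $y$ and $f\in A$, then $(f,\gamma)^n$ is the element of $A$ given by
\begin{equation}\label{eq:norm}
t\mapsto\sum_{s=0}^{n-1}f(t-sy)=\sum_{s=0}^{n-1}f(t+sy).
\end{equation}
This is nonzero for $f=f_0$ and a suitable $y$, so $G$ has an element of order $pn$. The $p$-elements of $\Gamma$ have order at most $n$ and $A$ has exponent $p$, which proves~(i).

The image of an element of order $pn$ is a $p$-element of order at least $n$. Hence it is the translation by some $y\in P$. Since \eqref{eq:norm} is zero for $y\in Y$, we obtain (ii).
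\end{proof}

\begin{lem}\label{l:ideal}
Let $M$ be the ring of $d\times d$ matrices over a finite field, and let $L$ be a group of invertible matrices that generates $M$ additively. If a subgroup $K$ of $M\rtimes L$ maps onto $L$ and contains the translation by an invertible matrix, then $K=M\rtimes L$.
\end{lem}
\begin{proof}
The additive group $K\cap M$ is invariant under $L$, so it is a left ideal of $M$. It contains a unit, and therefore equals $M$.
\end{proof}

The last two lemmas provide the quotients that obstruct generation. The first is well known; groups of this kind show that the coprimely invariably generated groups studied in \cite{DLR} may need three generators. We include a proof for completeness.

\begin{lem}\label{l:three}
The group $M_2(\F_4)\rtimes SL_2(4)$ is not generated by two elements.
\end{lem}
\begin{proof}
Put $L=SL_2(4)$ and $V=\F_4^2$. Let $Z$ be the $\F_4$-space of maps $c:L\to V$ satisfying $c(hh')=c(h)+hc(h')$. We first show that $\dim Z\geq3$.

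Since $L\simeq Alt_5$, it has a presentation $\langle x,y\mid x^2=y^3=(xy)^5=1\rangle$. The involution $x$ fixes a line of $V$ pointwise. The elements $y$ and $xy$ fix no nonzero vector, so each of their preimages in $V\rtimes L$ has order $3$ or $5$, respectively. Thus, for all $v\in C_V(x)$ and $w\in V$, the pairs $(v,x)$ and $(w,y)$ satisfy the defining relations of $L$. They determine $c\in Z$ with $c(x)=v$ and $c(y)=w$. Hence $\dim Z\geq3$.

Suppose that $(m_1,h_1)$ and $(m_2,h_2)$ generate $M_2(\F_4)\rtimes L$. Then $L=\langle h_1,h_2\rangle$, so the map $c\mapsto(c(h_1),c(h_2))$ embeds $Z$ in $V\oplus V$ with codimension at most one. As $\dim V=2$, there are $0\neq e\in V$ and $c\in Z$ such that $m_1e=c(h_1)$ and $m_2e=c(h_2)$. The set $\{(m,h)\mid me=c(h)\}$ is a subgroup containing both generators. It does not contain all translations, a contradiction.
\end{proof}

\begin{lem}\label{l:a4}
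Let $L\simeq Alt_4$ be the subgroup of $SL_3(5)$ generated by a permutation matrix of order $3$ and the diagonal matrices of determinant $1$ with entries $\pm1$. Then $\Gamma=M_3(\F_5)\rtimes L$ is not generated by two conjugate elements.
\end{lem}
\begin{proof}
Put $V=\F_5^3$ and let $\Gamma$ act linearly on $V\oplus V$ by $(m,h)(e,v)=(e,hv+me)$. A vector fixed by all translations has $e=0$, and $L$ fixes no nonzero $v$. Thus $\Gamma$ fixes no nonzero vector.

Let $a=(m,h)$ and let $b$ be conjugate to $a$. Every element of $L$ has eigenvalue $1$, so $f=\dim C_V(h)\geq1$. The subspace $E=\{e\in V\mid me\in(h-1)V\}$ has dimension $d\geq3-f$. The space $E\oplus V$ is $\Gamma$-invariant and has dimension $d+3$. The fixed vectors of $a$ in it form a subspace of dimension $d+f$, and by conjugacy the same holds for $b$. These two subspaces meet in dimension at least
$$2(d+f)-(d+3)=d+2f-3\geq f\geq1.$$
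So $\langle a,b\rangle$ fixes a nonzero vector, and $\langle a,b\rangle\neq\Gamma$.
\end{proof}

\section{Proof of Theorem 1}

Call a group {\em $\Sigma$-minimal} if each of its proper subgroups has a smaller set of simple sections. Every group has a $\Sigma$-minimal subgroup with the same simple sections, and every prime spectrum minimal group is $\Sigma$-minimal. It is therefore enough to prove that every $\Sigma$-minimal group is generated by two conjugate elements.

Let $G$ be a counterexample to this assertion of least order. Then $G\neq1$. We fix a minimal normal subgroup $N$ of $G$, and write $N\simeq S^k$, where $S$ is simple.

\begin{lem}\label{l:quotient}
There are $a,g\in G$ such that $G=\langle a,a^g\rangle N$.
\end{lem}
\begin{proof}
If $N\leq K\leq G$ and $\Sigma(K/N)=\Sigma(G/N)$, then $\Sigma(K)=\Sigma(G)$ by Lemma~\ref{l:sections}, so $K=G$. Thus $G/N$ is $\Sigma$-minimal, and the lemma follows from the choice of $G$.
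\end{proof}

We fix such $a$ and $g$, and put $b=a^g$. A subgroup is called {\em admissible} if it has the form $\langle a_1,a_1^{g_1}\rangle$ with $a_1\in aN$ and $g_1\in gN$. This notion depends only on the cosets $aN$ and $gN$, and $KN=G$ for every admissible subgroup~$K$.

\begin{lem}\label{l:admissible}
The group $S$ is not isomorphic to a section of an admissible subgroup.
\end{lem}
\begin{proof}
Let $K$ be admissible and $S\in\Sigma(K)$. By Lemma~\ref{l:sections}, $\Sigma(N)=\Sigma(S)\subseteq\Sigma(K)$. Also $\Sigma(G/N)\subseteq\Sigma(K)$, because $KN=G$. Hence $\Sigma(K)=\Sigma(G)$, and $K=G$. So $G$ is generated by two conjugate elements, a contradiction.
\end{proof}

\begin{lem}\label{l:nonabelian}
The group $S$ is nonabelian.
\end{lem}
\begin{proof}
Suppose that $S\simeq\Z_p$. By Lemma~\ref{l:admissible}, every admissible subgroup has order coprime to $p$, and so is a complement to $N$. Let $U$ be one of them. We may assume that $a,g\in U$.

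If $1\neq v\in C_N(a)$, then $p$ divides the order of $av$, and $av$ lies in an admissible subgroup. This is impossible, so $C_N(a)=1$ and hence $C_N(b)=1$.

Take $1\neq w\in N$ and consider the admissible subgroup $K=\langle a,b^w\rangle$. By the Schur--Zassenhaus theorem, $K=U^u$ for some $u\in N$. The elements $a$ and $a^u$ lie in $K$ and in the same coset of $N$, so they coincide. Thus $u=1$ and $K=U$. Now $b$ and $b^w$ lie in $U$ and in the same coset of $N$. It follows that $w\in C_N(b)=1$, a contradiction.
\end{proof}

\begin{lem}\label{l:k}
We have $k>1$.
\end{lem}
\begin{proof}
Suppose that $N=S$. Put $D=SC_G(S)$ and $X=G/C_G(S)$. Then $S\leq X\leq\Aut S$ and $X/S\simeq G/D$. This quotient is solvable by Lemma~\ref{l:out}.

Assume that a prime $p$ divides both $|S|$ and $|G/D|$. Let $K/D$ be a Hall $p'$-subgroup of $G/D$, so that $K<G$. The only member of $\Sigma(G/D)$ missing from $\Sigma(K/D)$ is $\Z_p$, and $\Z_p\in\Sigma(S)\subseteq\Sigma(D)$. Lemma~\ref{l:sections} yields $\Sigma(K)=\Sigma(G)$, contrary to the $\Sigma$-minimality of $G$.

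Thus $|X/S|$ is coprime to $|S|$. In particular, $X\not\simeq Sym_6$, and $X/S$ is cyclic by Lemma~\ref{l:out}. Since $X/S$ is generated by the images of $a$ and $a^g$, it is generated by the image of $a$. By Lemma~\ref{l:conj}, some admissible subgroup maps onto $X$. This contradicts Lemma~\ref{l:admissible}.
\end{proof}

Let $\Omega$ be the set of the $k$ simple direct factors of $N$. The group $G$ permutes $\Omega$ transitively and $N$ acts on it trivially, so $\langle a,b\rangle$ is transitive on $\Omega$. If $T\in\Omega$ and $x\in N_G(T)$, we write $[x]_T$ for the automorphism of $T$ induced by $x$. The factors other than $T$ centralize $T$, so the coset of $[x]_T$ modulo $\Inn T$ depends only on $xN$. By Lemma~\ref{l:admissible}, we have
\begin{equation}\label{eq:forbid}
\Inn T\not\leq\langle[x]_T,[y]_T\rangle\quad\mbox{if $K$ is admissible and }x,y\in N_K(T).
\end{equation}

\begin{lem}\label{l:power}
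Let $T\in\Omega$, and let $\Delta$ be the $\langle a\rangle$-orbit of $T$, of length $c$. Suppose that $u\in T$ and that $w$ lies in the product of the factors from $\Omega\setminus\Delta$. Then $[(uwa)^c]_T=[ua^c]_T$.
\end{lem}
\begin{proof}
We have
$$(uwa)^c=(uw)(uw)^{a^{-1}}\cdots(uw)^{a^{-(c-1)}}a^c.$$
The elements $u^{a^{-i}}$ with $0<i<c$ lie in factors other than $T$. The elements $w^{a^{-i}}$ lie in the product of the factors from $\Omega\setminus\Delta$. All of them centralize~$T$.
\end{proof}

\begin{lem}\label{l:transitive}
The group $\langle a\rangle$ is transitive on $\Omega$.
\end{lem}
\begin{proof}
Suppose that $\Delta\neq\Omega$ is an orbit of $\langle a\rangle$. Then $\Delta^g$ is an orbit of $\langle b\rangle$ of the same length. Since $\langle a,b\rangle$ is transitive, $\Delta^g\neq\Delta$, so we can choose $T\in\Delta\setminus\Delta^g$. The factor $T'=T^{g^{-1}}$ lies in an $\langle a\rangle$-orbit $\Delta'$ different from $\Delta$. Put $c=|\Delta|$ and $d=|\Delta'|$. Then $a^d$ normalizes $T'$, so both $a^c$ and $b^d$ normalize $T$.

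By Lemma~\ref{l:cosets}, there are $u,v\in T$ such that
$$\Inn T\leq\langle[ua^c]_T,[vb^d]_T\rangle.$$
Put $w=v^{g^{-1}}\in T'$ and $a_1=uwa=wua$. Applying Lemma~\ref{l:power} to $T$ and to $T'$, we obtain
$$[a_1^c]_T=[ua^c]_T\quad\mbox{and}\quad[a_1^d]_{T'}=[wa^d]_{T'}.$$
Conjugation by $g$ turns the second equality into $[(a_1^g)^d]_T=[vb^d]_T$. Thus the elements $a_1^c$ and $(a_1^g)^d$ of the admissible subgroup $\langle a_1,a_1^g\rangle$ violate~\eqref{eq:forbid}.
\end{proof}

The next lemma contradicts the previous one and so finishes the proof of Theorem~\ref{t:main}.

\begin{lem}
The group $\langle a\rangle$ is not transitive on $\Omega$.
\end{lem}
\begin{proof}
Assume the contrary and fix $T\in\Omega$. Then $\langle b\rangle$ is transitive too, and $T^b\neq T$ by Lemma~\ref{l:k}. Choose an integer $j$ with $T^{ba^j}=T$. Note that $T^{a^j}\neq T$, since $a^j$ takes $T^b$ to $T$.

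By Lemma~\ref{l:cosets}, there are automorphisms $\alpha$ and $\beta$ of $T$, congruent modulo $\Inn T$ to $[a^k]_T$ and $[ba^j]_T$ respectively, such that $\Inn T\leq\langle\alpha,\beta\rangle$. Choose $u\in T$ with $[ua^k]_T=\alpha$ and put $a_1=ua$. Lemma~\ref{l:power} gives $[a_1^k]_T=\alpha$.

The element $z=a_1^ga_1^j$ lies in $ba^jN$. Hence there is $v\in T$ with $[v^{-1}z]_T=\beta$. We have
$$a_1^{gv}a_1^j=v^{-1}a_1^g\,v\,a_1^j=v^{-1}z\,v^{a_1^j}.$$
The last factor lies in $T^{a^j}\neq T$, so it centralizes $T$. Therefore $[a_1^{gv}a_1^j]_T=\beta$. The elements $a_1^k$ and $a_1^{gv}a_1^j$ of the admissible subgroup $\langle a_1,a_1^{gv}\rangle$ violate~\eqref{eq:forbid}.
\end{proof}

\section{Proof of Theorem 2}

We begin with (i). Let $R=\Z[\zeta]/8\Z[\zeta]$, where $\zeta^2=\zeta-1$. The ring $R$ is a free module over $\Z/8\Z$ with basis $1,\zeta$, and $R/2R=\F_4$. A bar denotes reduction modulo $2$. The element $\tau=2-3\zeta$ satisfies $\tau^2=-5-3\zeta=\tau+1$ in $R$. Consider the matrices
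$$x=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad z=\begin{pmatrix}\zeta&0\\ \tau&1-\zeta\end{pmatrix}$$
from $SL_2(R)$. Put $H=\langle x,z\rangle$, $P=M_2(R)$, and $\Gamma=P\rtimes H$.

\begin{lem}\label{l:H}
Reduction modulo $2$ maps $H$ onto $SL_2(4)$ with kernel $\{\pm1\}$. Every $2$-element of $\Gamma$ outside $P$ has order at most $4$.
\end{lem}
\begin{proof}
The traces of $x$, $z$, and $w=xz$ are $0$, $1$, and $\tau$. By the Cayley--Hamilton theorem, $x^2=-1$, $z^2=z-1$, and $w^2=\tau w-1$. Hence $z^3=-1$, and
$$w^3=\tau w-\tau,\qquad w^4=w-\tau,\qquad w^5=-1.$$
Thus $H/\{\pm1\}$ is a quotient of $Alt_5$. It maps nontrivially to the group $SL_2(4)$ of order $60$, and the first assertion follows.

Let $(y,h)$ be a $2$-element of $\Gamma$ with $h\neq1$. If $h=-1$, then $(y,h)^2=1$. Otherwise $h$ is conjugate to $\pm x$, because the nontrivial $2$-elements of $Alt_5$ form a single conjugacy class. Then $h^2=-1$, and $(y,h)^4=1$ by the previous case.
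\end{proof}

Fix an $\F_2$-linear map $\lambda:\F_4\to\F_2$ with $\lambda(1)=1$.

\begin{lem}\label{l:f}
There is a function $f_0:P\to\F_2$ such that
$$\sum_{s=0}^7f_0(t+sy)=\lambda(\det\ov{y})\quad\mbox{for all }t,y\in P.$$
\end{lem}
\begin{proof}
Expanding the four entries in the basis $1,\zeta$, we represent $t\in P$ by nonnegative integers $t_1,\ldots,t_8$, defined modulo $8$. The function $\lambda(\det\ov{t})$ is a quadratic form over $\F_2$ in these coordinates. So it equals $\sum_{(i,j)\in I}t_it_j$ modulo $2$ for some set $I$ of pairs of indices. Put
$$\Phi(t)=\sum_{(i,j)\in I}\binom{t_i}{3}\binom{t_j}{4}.$$
By Lucas's theorem, the parity of $\Phi(t)$ depends only on the residues of the $t_i$ modulo $8$. Let $f_0(t)$ be this parity.

For fixed vectors $t$ and $y$ of nonnegative integers, $\Phi(t+sy)$ is a polynomial in $s$ of degree at most $7$. Its seventh difference is $7!$ times the coefficient of $s^7$, that is,
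$$\sum_{s=0}^7(-1)^{7-s}\binom{7}{s}\Phi(t+sy)=\frac{7!}{3!\,4!}\sum_{(i,j)\in I}y_i^3y_j^4=35\sum_{(i,j)\in I}y_i^3y_j^4.$$
All the numbers $\binom{7}{s}$ are odd, so reduction modulo $2$ gives the required identity.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{t:exp}(i)}]
The set $Y=\{y\in P\mid\det\ov{y}=0\}$ is $H$-invariant. The sum in Lemma~\ref{l:f} vanishes for $y\in Y$ and does not vanish when $y$ is the identity matrix. In view of Lemma~\ref{l:H}, we may apply Lemma~\ref{l:raise} with $p=2$ and $n=8$. Let $G=A\rtimes\Gamma$ be the resulting group. The odd part of $|G|$ is $15$, so $\exp G=16\cdot15=240$.

Let $K\leq G$ have exponent $240$, and let $\ov{K}$ be its image under the natural epimorphism
$$G\to M_2(\F_4)\rtimes SL_2(4),$$
whose kernel is a $2$-group. The image of $K$ in $SL_2(4)\simeq Alt_5$ has order divisible by $15$. It has index at most $4$, and hence is the whole of $SL_2(4)$. Moreover, $K$ has an element of order $16$. By Lemma~\ref{l:raise}(ii), $\ov{K}$ contains the translation by an invertible matrix.

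The additive group generated by $SL_2(4)$ is a ring. It contains all scalar multiples of the matrix units $e_{12}$ and $e_{21}$, so it equals $M_2(\F_4)$. Lemma~\ref{l:ideal} now yields $\ov{K}=M_2(\F_4)\rtimes SL_2(4)$. By Lemma~\ref{l:three}, $K$ is not generated by two elements.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{t:exp}(ii)}]
Now let $P=M_3(\F_5)$ and $\Gamma=P\rtimes L$, where $L\simeq Alt_4$ is as in Lemma~\ref{l:a4}. All $5$-elements of $\Gamma$ lie in $P$. Let $Y$ be the set of singular matrices, and put $f_0(t)=t_{11}\det t$, a homogeneous polynomial of degree $4$ in the entries of $t$. The sum $\sum_{s\in\F_5}s^j$ equals $0$ for $0\leq j\leq3$ and $-1$ for $j=4$. Therefore
$$\sum_{s=0}^4f_0(t+sy)=-f_0(y).$$
This vanishes for $y\in Y$ and does not vanish for the identity matrix. Lemma~\ref{l:raise} with $p=n=5$ gives a solvable group $G=A\rtimes\Gamma$ of exponent $25\cdot6=150$.

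Let $K\leq G$ have exponent $150$. Its image in $L$ has order divisible by $6$, and so equals $L$. By Lemma~\ref{l:raise}(ii), the image of $K$ in $\Gamma$ contains the translation by an invertible matrix. The diagonal matrices in $L$ additively generate all diagonal matrices, and multiplying by the powers of the permutation matrix we see that $L$ additively generates $P$. By Lemma~\ref{l:ideal}, $K$ maps onto $\Gamma$. By Lemma~\ref{l:a4}, $K$ is not generated by two elements conjugate in $G$.
\end{proof}

Together with \cite{DL}, Theorem~\ref{t:exp} shows that three is the exact number of arbitrary generators needed to retain the exponent. We do not know whether there is a constant $c$ such that every group has $c$ conjugate elements generating a subgroup of the same exponent.

\begin{thebibliography}{99}

\bibitem{BGH} T.~C.~Burness, R.~M.~Guralnick, S.~Harper, The spread of a finite group, {\em Ann. of Math.~(2)} {\bf193} (2021), 619--687.

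\bibitem{DVL} F.~Dalla Volta, A.~Lucchini, Generation of almost simple groups, {\em J. Algebra} {\bf178} (1995), 194--223.

\bibitem{DL} E.~Detomi, A.~Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, {\em J. Lond. Math. Soc.~(2)} {\bf87} (2013), 689--706.

\bibitem{DLR} E.~Detomi, A.~Lucchini, C.~M.~Roney-Dougal, Coprime invariable generation and minimal-exponent groups, {\em J. Pure Appl. Algebra} {\bf219} (2015), 3453--3465.

\bibitem{Gas} W.~Gasch\"utz, Zu einem von B.~H. und H.~Neumann gestellten Problem, {\em Math. Nachr.} {\bf14} (1955), 249--252.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, {\em The classification of the finite simple groups. Number~3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Kourovka} E.~I.~Khukhro, V.~D.~Mazurov (eds.), {\em Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{LM} A.~Lucchini, F.~Menegazzo, Generators for finite groups with a unique minimal normal subgroup, {\em Rend. Sem. Mat. Univ. Padova} {\bf98} (1997), 173--191.

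\bibitem{LMS} A.~Lucchini, M.~Morigi, P.~Shumyatsky, Boundedly generated subgroups of finite groups, {\em Forum Math.} {\bf24} (2012), 875--887.

\bibitem{MP} J.~Malestein, A.~Putman, Simple closed curves, finite covers of surfaces, and power subgroups of $\Out(F_n)$, {\em Duke Math. J.} {\bf168} (2019), 2701--2726.

\bibitem{MR} N.~V.~Maslova, D.~O.~Revin, Generation of a finite group with Hall maximal subgroups by a pair of conjugate elements, {\em Proc. Steklov Inst. Math.} {\bf285}, Suppl.~1 (2014), S139--S145.

\bibitem{YGSV} N.~Yang, I.~B.~Gorshkov, A.~M.~Staroletov, A.~V.~Vasil$'$ev, On recognition of direct powers of finite simple linear groups by spectrum, {\em Ann. Mat. Pura Appl.} {\bf202} (2023), 2699--2714.

\end{thebibliography}

\end{document}
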